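\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\tr}{tr}
\newcommand{\bb}{B^2}
\newcommand{\F}{\mathcal{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ph}{\varphi}
\newcommand{\la}{\lambda}
\newcommand{\inv}{^{-1}}
\newcommand{\col}[2]{\begin{bmatrix}#1\\ #2\end{bmatrix}}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetric nc-functions on the biball]{A short proof of the realization theorem for symmetric nc-functions on the biball}
\author{Claude}
\date{Autonomous unpublished manuscript}

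\begin{abstract}
Agler and Young showed that a bounded symmetric function of two noncommuting variables on the biball factors through the unit ball of the nc-disc algebra, and that the factor is a linear fractional function of the functional calculus of a unitary operator. We give a short proof that starts from the definition of an nc-function and quotes no result of noncommutative function theory. We also show that the factor is unique.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}

The sum and the product of two commuting variables generate all the symmetric polynomials in those variables. M. Wolf \cite{wolf} discovered that, when the variables $x^1,x^2$ do not commute, infinitely many generators are required. In terms of
\begin{equation}\label{defuv}
u=\frac{x^1+x^2}{2},\qquad v=\frac{x^1-x^2}{2},
\end{equation}
one can take as generators the entries of the sequence
\begin{equation}\label{defS}
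S(x)=(u,\ v^2,\ vuv,\ vu^2v,\ \dots).
\end{equation}
J. Agler and N. J. Young \cite{AY} found a counterpart for bounded functions on the \emph{biball} $\bb$, the set of pairs $x=(x^1,x^2)$ of square matrices of a common order with $\|x\|=\max_j\|x^j\|<1$. Here is a short form of their theorem. The terms are defined in Section \ref{ncfunctions}, and the full statement is Theorem \ref{main}.

\begin{theorem}\label{short}
The map $S$ is an analytic nc-map from $\bb$ into the open unit ball $\Omega$ of the nc-disc algebra. Every bounded symmetric nc-function on $\bb$ is of the form $\Phi\circ S$, where $\Phi$ is a bounded analytic nc-function on $\Omega$. One can take $\Phi(g)$ to be a graded linear fractional function of $g(U)$, for a unitary operator $U$ on $\ell^2$.
\end{theorem}

The only earlier proof known to us is the one in \cite{AY}. It quotes the nc-model theorem of Agler and McCarthy \cite{AM} and symmetrizes the model. It then applies a lurking isometry lemma for operator-valued nc-functions twice, with an enlargement of the model space before the first application and a Cayley transform before the second.

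Our proof has two steps. The first, which takes no account of symmetry, attaches to the function a linear system (Section \ref{lurking}). In the second we add and subtract the equations of this system at $(x^1,x^2)$ and at $(x^2,x^1)$. Elimination of one unknown produces the operator $S(x)(T)$ for an explicit contraction $T$, and $U$ is a unitary dilation of $T$ (Section \ref{realize}). Operator-valued nc-functions, redundant subspaces and the Cayley transform are not needed, and nothing is assumed from \cite{AM}. The results we quote are classical: separation of convex sets in finite dimensions, Tychonoff's theorem, the representation of a positive kernel as a gramian, Fej\'er's theorem and Sz.-Nagy's dilation theorem.

Both steps have antecedents. The outcome of the first is the biball case of the realization theorem of \cite{AM}, which was obtained earlier for formal power series by Ball, Groenewald and Malakorn \cite{BGM} and has other proofs in \cite{BMV,AM2}. We prove it in full so that no part of the work is hidden in a citation. The scheme of separation, compactness and a lurking isometry goes back to Agler \cite{agler}, and compactness of a set of kernels is the device used in \cite{BMV}. Decompositions like that of Lemma \ref{onepoint} occur in tangential interpolation \cite{BB}, and turning a separating functional into a similarity is familiar from robust control (see \cite{BGH}). Our argument is short because it tests the function on one vector at a time, so that only scalar kernels and the ordinary lurking isometry are involved.

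The work closest to the second step is that of Baran and Woerdeman \cite{BW} on commuting variables. They average a realization on the bidisc, pass to sums and differences and take a Schur complement, thereby obtaining a realization on the symmetrized bidisc. The operators called $D$ and $JDJ$ below appear in \cite[Remark 3.2]{BW}. What we add is that for noncommuting variables the elimination gives exactly $S(x)(JDJ)$, so that a dilation completes the proof of Theorem \ref{short}.

Other analytic versions of Wolf's theorem are due to Cushing, Pascoe and Tully-Doyle \cite{CPT}, who work on the row ball, and to Agler, McCarthy and Young \cite{AMY}, who use nc-manifolds. The last section ends with a proof that $\Phi$ is unique, which answers the closing question of the arXiv version of \cite{AY}.

\section{nc-Functions}\label{ncfunctions}

We follow the terminology of \cite{AY}. Write $\M_n$ for the $n\times n$ complex matrices with the operator norm, $\M_n^d$ for the $d$-tuples of such matrices, and $\M^d=\bigcup_n\M_n^d$. The value $d=\infty$ is allowed, and then tuples are written $g=(g^0,g^1,\dots)$. Direct sums and similarities act on tuples entry by entry.

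\begin{definition}
A set $\mathcal{D}\subset\M^d$ is an \emph{nc-domain} if it is closed under direct sums and unitary conjugation and each level $\mathcal{D}\cap\M_n^d$ is open. For $d=\infty$, ``open'' means open in some Banach space contained in $\M_n^\infty$, whose norm is invariant under unitary conjugation and makes every coordinate continuous.

A map $\ph$ from one nc-domain to another is an \emph{nc-map} if it sends level $n$ to level $n$ and
\[
\ph(x\oplus y)=\ph(x)\oplus\ph(y),\qquad \ph(s\inv xs)=s\inv\ph(x)s
\]
whenever $x$, $y$ and $s\inv xs$ lie in its domain. An \emph{nc-function} is an nc-map into $\M^1$; it is \emph{analytic} if it is analytic on each level. An nc-map into $\M^\infty$ is \emph{analytic} if its coordinates are. An nc-function $\ph$ on $\bb$ is \emph{symmetric} if $\ph(x^1,x^2)=\ph(x^2,x^1)$ for all $x\in\bb$.
\end{definition}

\begin{example}\label{Omega}
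Let $A_n(\D)$ be the Banach algebra of continuous $\M_n$-valued functions on the closed unit disc that are analytic in its interior $\D$, with the supremum norm $\|\cdot\|_\infty$. We regard it as a subspace of $\M_n^\infty$ by listing Taylor coefficients. The union of these spaces is the \emph{nc-disc algebra}. Its open unit ball
\[
\Omega=\bigcup_{n\ge1}\{g\in A_n(\D):\|g\|_\infty<1\}
\]
is an nc-domain: the norm is unitarily invariant, it dominates each coefficient, and $\|g\oplus g'\|_\infty=\max(\|g\|_\infty,\|g'\|_\infty)$.
\end{example}

For $g\in\M_n^\infty$ and an operator $T$ on a Hilbert space $H$ we put
\begin{equation}\label{calculus}
g(T)=\sum_{r\ge0}g^r\otimes T^r,
\end{equation}
provided that the Ces\`aro means of the series converge in norm. If $A$ is an operator between auxiliary Hilbert spaces such as $H$ or $\C\oplus H$, we usually write $A$ for $\1_n\otimes A$ as well.

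\section{Lurking isometries}\label{lurking}

Throughout this section $\ph$ is an nc-function on $\bb$ with $\|\ph(x)\|\le1$ for all $x$. It need not be symmetric, and we do not assume that it is continuous.

\begin{lemma}\label{onepoint}
For every $x\in\bb\cap\M_n^2$ and $\xi\in\C^n$ there are positive semidefinite $G_1,G_2\in\M_n$ such that
\begin{equation}\label{decomp}
\xi\xi^*-\ph(x)\xi\xi^*\ph(x)^*=\sum_{j=1}^2\bigl(G_j-x^jG_jx^{j*}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Denote the left side by $R$ and the right side by $L(G_1,G_2)$. For $G_1,G_2\ge0$ we have
\begin{equation}\label{trace}
\tr L(G_1,G_2)\ge(1-\|x\|^2)\tr(G_1+G_2),
\end{equation}
and so the convex cone $\{L(G_1,G_2):G_1,G_2\ge0\}$ is closed. Suppose that $R$ is not in it. Then some Hermitian matrix $W$ satisfies $\tr(WR)<0$ and $\tr(WL(G_1,G_2))\ge0$ for all $G_1,G_2\ge0$. The second condition says that $W\ge x^{j*}Wx^j$ for $j=1,2$. On iterating it and using $(x^1)^r\to0$ we find that $W\ge0$.

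Add a small positive multiple of $\1$ to $W$. Then $\tr(WR)<0$ still holds, while $W$ and $W-x^{j*}Wx^j$ become positive definite. With $s=W^{1/2}$ this means that $y=sxs\inv$ lies in $\bb$. Hence $s\ph(x)=\ph(y)s$, and
\[
\tr(WR)=\|s\xi\|^2-\|\ph(y)s\xi\|^2\ge0,
\]
a contradiction.
\end{proof}

\begin{proposition}\label{system}
There exist a separable Hilbert space $H$, a self-adjoint unitary $J$ on $H$ and a contraction $V$ on $\C\oplus H$ with the following property. For every $n$, every $x\in\bb\cap\M_n^2$ and every $\xi\in\C^n$ there is an $h\in\C^n\otimes H$ such that
\begin{equation}\label{state}
V\col{\xi}{(u\otimes\1+v\otimes J)h}=\col{\ph(x)\xi}{h}.
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of all pairs $\la=(x_\la,\xi_\la)$ as in the statement, and let $n_\la$ be the order of $x_\la$. Consider families of $n_\la\times n_\mu$ matrices $G_j(\la,\mu)$, where $j=1,2$ and $\la,\mu\in\Lambda$. Say that a family \emph{solves} a finite set $E\subset\Lambda$ if the two block matrices $(G_j(\la,\mu))_{\la,\mu\in E}$ are positive semidefinite and, for $\la,\mu\in E$,
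\begin{equation}\label{kernel}
\xi_\la\xi_\mu^*+\sum_j x_\la^jG_j(\la,\mu)x_\mu^{j*}
=\ph(x_\la)\xi_\la\xi_\mu^*\ph(x_\mu)^*+\sum_jG_j(\la,\mu).
\end{equation}
Lemma \ref{onepoint}, applied to $\bigoplus_{\la\in E}x_\la$ and $\bigoplus_{\la\in E}\xi_\la$, gives a family that solves $E$; we take the blocks outside $E\times E$ to be zero. By \eqref{trace} for the diagonal blocks, and then by positivity, this family satisfies
\[
\|G_j(\la,\mu)\|\le c_\la c_\mu,\qquad\text{where } c_\la=\|\xi_\la\|(1-\|x_\la\|^2)^{-1/2}.
\]
The families obeying these bounds form a compact space, by Tychonoff's theorem. Those that solve $E$ form a nonempty closed subset, which shrinks as $E$ grows. Hence one family solves every finite set.

A positive semidefinite scalar kernel on any set is the gramian of a family of vectors in a Hilbert space \cite{aron}. Apply this to the entries of $G_j$. We obtain a Hilbert space $H_j$ and vectors $h^j_\la\in\C^{n_\la}\otimes H_j=H_j^{n_\la}$ such that the $(i,k)$ entry of $G_j(\la,\mu)$ is $\langle (h^j_\la)_i,(h^j_\mu)_k\rangle$. Put $H=H_1\oplus H_2$, $J=\1\oplus(-\1)$ and $h_\la=h^1_\la\oplus h^2_\la$. Then
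\[
x_J:=u\otimes\1+v\otimes J=(x^1\otimes\1_{H_1})\oplus(x^2\otimes\1_{H_2}).
\]
Read entry by entry, equation \eqref{kernel} says that the components in $\C\oplus H$ of the vectors $\xi_\la\oplus(x_\la)_Jh_\la$ have the same gramian as the components of the vectors $\ph(x_\la)\xi_\la\oplus h_\la$. So there is an isometry, defined on the closed span of the former, that carries each of them to the corresponding one of the latter. Its extension by zero is a contraction $V=(V_{ik})$ satisfying \eqref{state}.

Finally, let $H_0$ be the smallest closed subspace of $H$ that contains the range of $V_{21}$ and is invariant under $V_{22}$ and $J$. It is separable, and $V$ maps $\C\oplus H_0$ into itself. Since $\|x_J\|<1$, the second row of \eqref{state} gives $h=\sum_{r\ge0}(V_{22}x_J)^rV_{21}\xi\in\C^n\otimes H_0$. We may therefore replace $H$ by $H_0$.
\end{proof}

\section{Linear fractional maps}\label{linfrac}

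For a block operator $p=(p_{ik})$ on $K_1\oplus K_2$ and an operator $X$ on $K_2$ with $\|p_{22}X\|<1$, put
\[
\F_p(X)=p_{11}+p_{12}X(\1-p_{22}X)\inv p_{21}.
\]
This is the upper linear fractional map, written $\F^u_p$ in \cite{AY}. Its \emph{graded} version $\F_{\1\otimes p}$ is obtained by using $\1_n\otimes p$ at level $n$. We need one standard fact.

\begin{lemma}\label{lft}
Let $p$ and $X$ be contractions with $\|p_{22}X\|<1$. For each $\xi\in K_1$ the equation
\[
p\col{\xi}{Xh}=\col{\eta}{h}
\]
has exactly one solution $(\eta,h)$, and $\eta=\F_p(X)\xi$. Moreover $\|\F_p(X)\|\le\|p\|$.
\end{lemma}

\begin{proof}
The second row is equivalent to $h=(\1-p_{22}X)\inv p_{21}\xi$, and the first row then reads $\eta=\F_p(X)\xi$. On taking norms we get $\|\eta\|^2+\|h\|^2\le\|p\|^2\|\xi\|^2+\|h\|^2$.
\end{proof}

\section{A realization theorem}\label{realize}

Sz.-Nagy's dilation theorem \cite{nagy} states that for every contraction $T$ on a Hilbert space $H$ there are an isometry $\iota$ from $H$ into a Hilbert space $K$ and a unitary $U$ on $K$ such that
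\begin{equation}\label{dilation}
T^r=\iota^*U^r\iota\qquad(r\ge0).
\end{equation}
When $H$ is separable we can take $K=\ell^2$: restrict $U$ to the closed span of the spaces $U^r\iota H$, $r\in\mathbb{Z}$, and add a direct summand if necessary.

We can now prove \cite[Theorem 5.1]{AY}. Theorem \ref{short} follows from it by scaling.

\begin{theorem}\label{main}
Let $S$ be given by \eqref{defuv} and \eqref{defS}, and let $\Omega\subset\M^\infty$ be the nc-domain of Example \ref{Omega}.
\begin{enumerate}
\item $S$ maps $\bb$ into $\Omega$ and is an analytic nc-map.
\item If $g\in\Omega$ and $T$ is a contraction, then $g(T)$ exists and has norm less than $1$.
\item If $\ph$ is a symmetric nc-function on $\bb$ bounded by $1$, then $\ph=\Phi\circ S$ for an analytic nc-function $\Phi$ on $\Omega$ that is bounded by $1$.
\end{enumerate}
Furthermore there are a unitary $U$ on $\ell^2$ and a contraction $p$ on $\C\oplus\ell^2$ such that the function in {\rm(3)} is given, for $g\in\Omega\cap\M_n^\infty$, by
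\begin{equation}\label{defPhi}
\begin{split}
\Phi(g)&=\F_{\1\otimes p}(g(U))\\
&=p_{11}\1_n+(\1_n\otimes p_{12})g(U)\bigl(\1-(\1_n\otimes p_{22})g(U)\bigr)\inv(\1_n\otimes p_{21}).
\end{split}
\end{equation}
\end{theorem}

\begin{proof}
Parts (1) and (2) are proved essentially as in \cite{AY}.

(1) The matrix $Q=\left[\begin{smallmatrix}u&v\\v&u\end{smallmatrix}\right]$ is unitarily equivalent to $x^1\oplus x^2$, so $\|Q\|=\|x\|<1$. The power series with coefficients $S(x)$ converges absolutely for $|z|\le1$, and its sum is
\[
u+vz(\1-uz)\inv v=\F_Q(z\1).
\]
By Lemma \ref{lft}, $\|S(x)\|_\infty\le\|x\|$, and so $S(x)\in\Omega$. The coordinates of $S$ are polynomials in $x^1,x^2$, and therefore $S$ is an analytic nc-map.

(2) Take $\iota$ and $U$ as in \eqref{dilation}. For a matrix polynomial $q$ we have $q(T)=\iota^*q(U)\iota$, and $\|q(U)\|\le\|q\|_\infty$ by the spectral theorem. By Fej\'er's theorem the Ces\`aro means of the Taylor series of any $g\in A_n(\D)$ converge to $g$ in $A_n(\D)$. Hence $g(T)$ and $g(U)$ exist, and
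\begin{equation}\label{compress}
g(T)=\iota^*g(U)\iota,\qquad \|g(T)\|\le\|g(U)\|\le\|g\|_\infty.
\end{equation}

(3) Take $H$, $J$ and $V$ from Proposition \ref{system}, and put
\[
D=V_{22},\qquad T=JDJ.
\]
Fix $x\in\bb\cap\M_n^2$ and $\xi\in\C^n$, and write $a=u\otimes\1$ and $b=v\otimes J$. Interchanging $x^1$ and $x^2$ changes the sign of $b$ and leaves $a$ and $\ph(x)$ unaltered. So \eqref{state} provides vectors $h_+$ and $h_-$ with
\[
V\col{\xi}{(a\pm b)h_\pm}=\col{\ph(x)\xi}{h_\pm}.
\]
Write $h_\pm=h\pm k$. Half the sum of these two equations, and the second row of half their difference, are
\begin{equation}\label{sumdiff}
V\col{\xi}{ah+bk}=\col{\ph(x)\xi}{h},\qquad k=D(ak+bh).
\end{equation}
Since $\|Da\|<1$, the second equation gives $k=\sum_{r\ge0}(u^rv\otimes D^{r+1}J)h$. As $JD^{r+1}J=T^{r+1}$, it follows that
\begin{equation}\label{key}
ah+bk=\Bigl(u\otimes\1+\sum_{r\ge0}vu^rv\otimes T^{r+1}\Bigr)h=S(x)(T)h.
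\end{equation}

Now dilate $T$ to a unitary $U$ on $\ell^2$ as in \eqref{dilation}, and define the contraction
\[
p=(1\oplus\iota)V(1\oplus\iota^*)
\]
on $\C\oplus\ell^2$. Neither $U$ nor $p$ depends on $x$ or $\xi$. By \eqref{compress}, \eqref{key} and \eqref{sumdiff},
\[
p\col{\xi}{S(x)(U)\iota h}=(1\oplus\iota)V\col{\xi}{S(x)(T)h}=\col{\ph(x)\xi}{\iota h}.
\]
Define $\Phi$ by \eqref{defPhi}. By (2) and Lemma \ref{lft}, $\Phi$ is well defined on $\Omega$ and bounded by $1$. By the same lemma, the last display says that $\ph(x)\xi=\Phi(S(x))\xi$. Thus $\ph=\Phi\circ S$.

To see that $\Phi$ is an analytic nc-function, expand it as
\[
\Phi(g)=p_{11}\1_n+\sum_{r\ge0}p_{12}\,g(U)\bigl(p_{22}\,g(U)\bigr)^rp_{21}.
\]
The map $g\mapsto g(U)$ is linear and contractive on $A_n(\D)$, it respects direct sums, and $(s\inv gs)(U)=(s\inv\otimes\1)g(U)(s\otimes\1)$. So each term is an analytic nc-function of $g$. The series converges uniformly on $\{\|g\|_\infty\le\rho\}$ for every $\rho<1$, and hence $\Phi$ is an analytic nc-function too.
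\end{proof}

\begin{remark}
If $\ph$ is not symmetric, then \eqref{sumdiff} holds with $\ph(x)$ replaced by $\frac12(\ph(x^1,x^2)+\ph(x^2,x^1))$, and the proof gives a realization of this average. For instance, the function $x^1x^2$ satisfies \eqref{state} with $H=\C^2$, $J=1\oplus(-1)$, $V_{11}=0$, $V_{12}=e_1^*$, $V_{21}=e_2$ and $D=e_1e_2^*$. Here $T=-D$ and $S(x)(T)=u\otimes\1-v^2\otimes D$, and we obtain
\[
\F_{\1\otimes V}(S(x)(T))=u^2-v^2=\tfrac12(x^1x^2+x^2x^1).
\]
\end{remark}

Although $S$ is not surjective, $\ph$ determines $\Phi$. The proof, which plays no part in that of Theorem \ref{main}, exhibits given points as direct summands of values of $S$. This idea is used for the row ball in \cite{CPT}.

\begin{proposition}\label{unique}
An analytic nc-function $\Phi$ on $\Omega$ such that $\Phi\circ S=0$ is identically zero. Consequently the function $\Phi$ in Theorem \ref{main}{\rm(3)} is unique.
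\end{proposition}

\begin{proof}
Let $g=g^0+g^1z+\dots+g^mz^m$ be a polynomial in $\Omega\cap\M_n^\infty$, where $m\ge1$. Let $N$ be one half of the forward block shift on $(\C^n)^m$, let $\gamma$ be the inclusion of $\C^n$ as the first summand, and let $\beta$ be the block row $[\,g^1\ \ 2g^2\ \cdots\ 2^{m-1}g^m\,]$. Then $\beta N^r\gamma=g^{r+1}$ for all $r\ge0$. Put
\[
u=\begin{bmatrix}t^2g^0&0\\0&N\end{bmatrix},\qquad v=t\begin{bmatrix}0&\beta\\ \gamma&0\end{bmatrix}.
\]
For small $t>0$ the point $x=(u+v,u-v)$ lies in $\bb$. Each matrix $vu^rv$ is block diagonal, with first block $t^2g^{r+1}$. Hence $S(x)=t^2g\oplus g'$ for some $g'$, and $g'\in\Omega$ because $S(x)\in\Omega$. It follows that $\Phi(t^2g)=0$ for all small $t>0$.

The function $\zeta\mapsto\Phi(\zeta g)$ is analytic on a disc about $0$ that contains $1$, so $\Phi(g)=0$. Since the polynomials are dense in $A_n(\D)$ and $\Phi$ is continuous on each level, $\Phi=0$.
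\end{proof}

\begin{thebibliography}{99}

\bibitem{agler} J. Agler, On the representation of certain holomorphic functions defined on a polydisc, \emph{Oper. Theory Adv. Appl.} \textbf{48} (1990) 47--66.

\bibitem{AM} J. Agler and J. E. McCarthy, Global holomorphic functions in several non-commuting variables, \emph{Canad. J. Math.} \textbf{67} (2015) 241--285.

\bibitem{AM2} J. Agler and J. E. McCarthy, Global holomorphic functions in several non-commuting variables II, \emph{Canad. Math. Bull.} \textbf{61} (2018) 458--463.

\bibitem{AMY} J. Agler, J. E. McCarthy and N. J. Young, Non-commutative manifolds, the free square root and symmetric functions in two non-commuting variables, arXiv:1808.10422.

\bibitem{AY} J. Agler and N. J. Young, Symmetric functions of two noncommuting variables, \emph{J. Funct. Anal.} \textbf{266} (2014) 5709--5732. Our references are to arXiv:1307.1588, dated 5 July 2013.

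\bibitem{aron} N. Aronszajn, Theory of reproducing kernels, \emph{Trans. Amer. Math. Soc.} \textbf{68} (1950) 337--404.

\bibitem{BB} J. A. Ball and V. Bolotnikov, Interpolation in the noncommutative Schur--Agler class, arXiv:math/0506532.

\bibitem{BGH} J. A. Ball, G. J. Groenewald and S. ter Horst, Bounded real lemma and structured singular value versus diagonal scaling: the free noncommutative setting, arXiv:1408.0519.

\bibitem{BGM} J. A. Ball, G. Groenewald and T. Malakorn, Conservative structured noncommutative multidimensional linear systems, \emph{Oper. Theory Adv. Appl.} \textbf{161} (2006) 179--223.

\bibitem{BMV} J. A. Ball, G. Marx and V. Vinnikov, Interpolation and transfer-function realization for the noncommutative Schur--Agler class, arXiv:1602.00762.

\bibitem{BW} R. Baran and H. J. Woerdeman, Symmetric Schur-class functions on the bidisk and Schur-class functions on the symmetrized bidisk, arXiv:2601.14397.

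\bibitem{CPT} D. Cushing, J. E. Pascoe and R. Tully-Doyle, Free functions with symmetry, \emph{Math. Z.} \textbf{289} (2018) 837--857.

\bibitem{nagy} B. Sz.-Nagy, Sur les contractions de l'espace de Hilbert, \emph{Acta Sci. Math. (Szeged)} \textbf{15} (1953) 87--92.

\bibitem{wolf} M. C. Wolf, Symmetric functions of non-commutative elements, \emph{Duke Math. J.} \textbf{2} (1936) 626--637.

\end{thebibliography}
\end{document}
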